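\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Nor}{\mathcal N}
\newcommand{\Law}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tv}{d_{\rm TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Synchronization in total variation\\ for non-synchronously observed processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

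\begin{document}
\maketitle

\begin{abstract}
We study a $d$-dimensional process whose coordinates are observed at independent Poisson times, about $n$ times each. We show that these data can be converted into synchronous data, namely the averages of the process over $m$ regular intervals plus i.i.d.\ Gaussian errors that have known variance and are independent of the path. The conversion does not use the law of the process. Its error in total variation is at most $Cmd\,e^{-cn/m}$ for every It\^o process with bounded coefficients, in every dimension. Any procedure for the synchronous model therefore applies to non-synchronous data with its finite-sample guarantees. We also determine the cost of the conversion. The best resolution $m$ is of order $n/\log(nd)$, and at this resolution averages cannot be replaced by point values. For volatilities bounded by $\sigma$, non-synchronicity costs a white noise of variance exactly $\sigma^2/(2n^2)$: conversion is possible above this level and impossible below it. Unknown random intensities, jumps and microstructure noise of unknown law are treated as well. The proofs cancel a whole Edgeworth series by means of an unbiased estimator of a reciprocal characteristic function.
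\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Les coordonn\'ees d'un processus de dimension $d$ sont observ\'ees en des instants poissonniens ind\'ependants. Nous montrons que ces donn\'ees peuvent \^etre converties, sans conna\^itre la loi du processus, en moyennes locales synchrones perturb\'ees par un bruit gaussien ind\'ependant. L'erreur en variation totale est exponentiellement petite. Nous d\'eterminons l'ordre de la meilleure r\'esolution, $n/\log(nd)$, ainsi que la variance critique du bruit, $\sigma^2/(2n^2)$.
\end{abstract}

\section{Introduction}

Most of multivariate statistics starts from a data matrix in which all variables are recorded at common instants. High-frequency prices do not have this form, since an asset is seen only when it trades. Over the past twenty years this difficulty has been attacked one statistic at a time. Hayashi and Yoshida \cite{HY05,HY11} constructed an estimator of the covariation that needs no common grid and proved its mixed normality. Dalalyan and Yoshida \cite{DY11} expanded its law to the second order, with explicit constants for Poisson sampling. Quasi-likelihood methods can be found in \cite{OY14}, estimators robust to microstructure noise in \cite{AFX10,BNHLS11,CKP10,Zh11}, and results on large covariation matrices in \cite{CS22,WZ10}. These results have synchronous counterparts, yet each of them required a new proof.

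It would be more economical to synchronize the data once and to use the synchronous theory afterwards. Previous-tick interpolation \cite{Zh11}, refresh times \cite{BNHLS11}, generalized sampling times \cite{AFX10} and matrix completion \cite{KLW25} all produce a data matrix, but they are not designed to produce one with the right \emph{law}. The best known symptom is the Epps effect \cite{Ep79}. The closest approach to a general solution that we know is due to Bibinger, Hautsch, Malec and Rei\ss\ \cite{BHMR14}, who extend \cite{Re11}. They prove that noisy non-synchronous observations are asymptotically equivalent to observing the path in white noise. They assume Gaussian measurement errors, a volatility independent of the driving Brownian motion, and smooth deterministic grids. Their error bound is polynomial in the sample size, grows with the dimension, and blows up as the measurement errors vanish.

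For Poisson sampling, we solve the synchronization problem without a model for the process and in any dimension. The framework is the following. A filtered probability space $(\Omega,\F,(\F_t),\Pb)$ carries a c\`adl\`ag process $X=(X_1,\dots,X_d)$ on $[0,1]$, together with any other latent variables. Conditionally on $\F$, the sampling times form independent Poisson processes $\Pi_1,\dots,\Pi_d$ with intensities $n\lambda_{i,t}$, where $\lambda_{i,t}\ge1$ is unknown. The sampling is called \emph{homogeneous} if each $\lambda_i$ is constant in time. The data are the \emph{ticks} $(t,X_{i,t})$, $t\in\Pi_i$, $i\le d$.

Fix an integer $m\le n$ and divide $(0,1]$ into the \emph{cells} $C_k=((k-1)/m,k/m]$. The \emph{synchronous model} with resolution $m$ and noise level $\nu>0$ consists in observing
\begin{equation}\label{target}
Y_{ik}=\bar X_{ik}+\sqrt m\,\nu\,Z_{ik},\qquad \bar X_{ik}=m\int_{C_k}X_{i,t}\,dt,\qquad i\le d,\ k\le m,
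\end{equation}
where the $Z_{ik}$ are i.i.d.\ standard normal and independent of $\F$. This is the white noise model $X_t\,dt+\nu\,dW_t$ of \cite{BHMR14,Re11}, recorded on a regular grid.

\begin{definition}
A synchronizer is a randomized map sending the data to a matrix $\hat Y\in\R^{d\times m}$. Its error is
\[
\Delta=\E\Big[\tv\big(\Law(\hat Y\mid\F),\Law(Y\mid\F)\big)\Big].
\]
It is called local if each $\hat Y_{ik}$ is computed from the ticks of $X_i$ in $C_k$ and from its own independent randomization.
\end{definition}

Thus $\Delta$ is the total variation distance between the laws of $\hat Y$ and $Y$ taken \emph{jointly} with the path, the volatility and everything else in $\F$. This is stronger than a bound on Le Cam's deficiency \cite{LC64}. The stronger notion is needed because the quantities of interest, such as the covariation, are random.

Suppose that $X$ is a continuous It\^o process with bounded drift and with volatilities bounded by $\sigma$, and that the sampling is homogeneous. Nothing is assumed about the correlations, the regularity of the volatility or the leverage effect. Our main results are as follows.
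\begin{itemize}
\item With $\nu$ of order $\sigma/m$, so that the errors in \eqref{target} are comparable to one increment of $X$, a local synchronizer achieves
\[
\Delta\le Cmd\,e^{-cn/m}.
\]
Hence a resolution $m\asymp n/\log(nd)$ can be reached. No synchronizer, local or not, reaches a larger order.
\item There is a critical noise level
\[
\nu_*^2=\frac{\sigma^2}{2n^2}.
\]
Every level $\nu^2=(1+\eps)\nu_*^2$ is reached at a resolution $n/{\rm polylog}(nd)$. At the level $(1-\eps)\nu_*^2$, every synchronizer has error tending to one for Brownian motion.
\item If the ticks carry errors of unknown law with variance at most $\eta^2$, the critical level is $\eta^2/n$. In this case $X$ may have jumps and the intensities may be rough functions of the prices.
\end{itemize}
To our knowledge, no earlier synchronization scheme has a guarantee of this kind, even for $d=2$. As one consequence, Wishart distribution theory becomes available for non-synchronous Brownian data, with dimension as large as $e^{o(n)}$.

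The idea comes from the cumulant expansions of \cite{DY11}, used in the opposite direction. We condition on the path and regard the sampling times as the source of randomness. A quadrature rule then estimates $\bar X_{ik}$ without bias. The law of its error has an Edgeworth expansion whose terms depend on the path and are only polynomially small in $m/n$. This is far too large when there are $md$ cells. We add a correction that has the opposite cumulants. These are unknown, but a few spare ticks give an exactly unbiased estimator of the required characteristic function. The main point is that this estimator can be inverted into a probability density.

Several ingredients are borrowed. Inverting a noise by a signed kernel and sampling from its positive part is the method of Lou, Bresler and Pananjady \cite{LBP24}, where the noise has a known law; see also \cite{BBH18,MW15}. Sampling from a functional of an unknown law is the subject of Bernoulli factories \cite{KO94}. We also use random truncation of series \cite{Mc11,RG15}, the trapezoidal rule with random nodes \cite{YKS78} and the saddle-point method \cite{Da54}. Random design regression is compared with white noise in \cite{BCLZ02}, for Gaussian errors and for signals smoother than Brownian paths.

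The results have limits. The conversion goes in one direction only. Its guarantee is averaged over the Poisson times, so it does not cover deterministic grids or hitting times. For estimating a single covariation without noise, the Hayashi--Yoshida estimator remains more accurate by a logarithmic factor. We have not optimized the constants, nor the power of the logarithm at the critical level.

Section~\ref{S2} explains how synchronized data are used. Section~\ref{S3} cancels the cumulants in a general setup. In Section~\ref{S4} this is applied to Poisson sampling, and in Section~\ref{S5} to observations with microstructure noise. The converse results are stated in Section~\ref{S6}. The last two sections contain the remaining proofs. Throughout, $c$ and $C$ are positive constants that may change from line to line, $L=n/m$, and $\osc(x,I)=\sup_{s,t\in I}|x_t-x_s|$.

\section{Elementary properties of the synchronous model}\label{S2}

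By the definition of $\Delta$, every measurable $\Psi:\Omega\times\R^{d\times m}\to[0,1]$ satisfies
\begin{equation}\label{transfer}
\big|\E\Psi(\cdot,\hat Y)-\E\Psi(\cdot,Y)\big|\le\Delta .
\end{equation}
So the level and power of a test, the coverage of a confidence set for a random parameter, and the risk under a loss with values in $[0,1]$ all change by at most $\Delta$ when $Y$ is replaced by $\hat Y$. If $\Delta$ decays faster than every power of $n$, expansions of distribution functions carry over to all orders.

Adding independent Gaussian noise increases $\nu$ without increasing $\Delta$. It is therefore enough to prove each positive result at the smallest admissible $\nu$.

The model \eqref{target} contains the most classical model of the subject, that of a semimartingale observed without error on a regular grid. Let $m$ be even, let $Y_k\in\R^d$ be the $k$th column of $Y$, and put
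\[
r_k=\sqrt3\,(Y_{2k}-Y_{2k-1}),\qquad g(t)=\sqrt3\,m\,{\rm dist}\big(t,\tfrac2m\mathbb Z\big),\qquad \tau=\sqrt3\,m\nu .
\]

\begin{proposition}\label{prop1}
Let $X$ be a semimartingale and let $W$ be a standard Brownian motion in $\R^d$ independent of $\F$. Conditionally on $\F$, the vectors $r_1,\dots,r_{m/2}$ have the same law as the increments of
\[
X^*_t=\int_0^tg(s)\,dX_s+\tau W_t
\]
over the grid $\frac2m\mathbb Z$. If $X$ is a Brownian motion with drift $\beta$ and covariance matrix $\Sigma$, they are i.i.d.\ with law $\Nor\big(\sqrt3\beta/m,\frac2m(\Sigma+\tau^2I_d)\big)$.
\end{proposition}

\begin{proof}
The function $g$ vanishes at the ends of $C_{2k-1}\cup C_{2k}$. Integration by parts shows that $\int g\,dX$ over this interval equals $\sqrt3(\bar X_{2k}-\bar X_{2k-1})$. The errors in the $r_k$ are independent, Gaussian and independent of $\F$, with variance $6m\nu^2=2\tau^2/m$ in each coordinate. Finally, $g$ and $g^2$ have means $\sqrt3/2$ and $1$ on every cell.
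\end{proof}

If $X$ has spot covariance $\Sigma_t$, then $X^*$ has spot covariance $g(t)^2\Sigma_t+\tau^2I_d$. The scalar $g$ is known and common to all coordinates, and $\tau$ is known. In particular the spot eigenvectors are unchanged, and there is no Epps effect.

\section{Cancellation of the cumulants in a general setup}\label{S3}

\subsection{Notation and main result}

Consider $B$ independent \emph{sources}. Source $b$ emits an i.i.d.\ sequence of \emph{marks} $(T,y)$. The time $T$ is uniform on $[0,1]$ and the value $y$ lies in an unknown interval of known length $R$. Apart from this, the law of $(T,y)$ is unknown and may depend on $b$. Let $\theta_b=\E y$.

Let $w_j=w_j(T_1,\dots,T_N)$, $j\le N$, be known weights such that
\begin{equation}\label{weights}
w_j\ge0,\qquad \sum_{j=1}^Nw_j=1,\qquad \E[w_j\mid T_j]=\frac1N .
\end{equation}
From the first $N$ marks of source $b$ we form $U_b=\sum_jw_jy_j$. Since $w_j$ and $y_j$ are independent given $T_j$, we have $\E U_b=\theta_b$. Put $V=\sum_b\Var U_b$. If $w_j=1/N$, the times play no role and may be simulated independently of the values.

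Finally, let $G_1,\dots,G_B$ be i.i.d., independent of the marks, with $\Pb(G_b\ge p)=2^{-p}$ for $p=0,1,\dots$

\begin{theorem}\label{T1}
Let $\eps\in(0,1)$, $A=2NR$, $0<S\le BA^2$ and $\kappa=S/(BA^2)$. There is a randomized procedure, depending only on $\eps,B,N,R,S$ and the weights, which reads $N+2G_b$ marks from source $b$ and returns a number $Z$ with the following property. Whenever $V\le(1-\eps)S$,
\[
\tv\Big(\Law(Z),\ \Nor\Big(\sum_{b=1}^B\theta_b,\,S\Big)\Big)\le C\exp(-cB\kappa^3).
\]
The constants depend only on $\eps$.
\end{theorem}

Two features matter below. The variance $S$ may be arbitrarily close to $V$. Also, the procedure reads on average only two extra marks per source, which for large $N$ is far less than one independent copy of $U_b$.

\subsection{Estimation of the reciprocal characteristic function}

Let $Q_b(z)=\E e^{z(U_b-\theta_b)}$ for complex $z$.

\begin{lemma}\label{L1}
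From $2G_b$ further marks of source $b$ and an independent randomization, one can compute a real polynomial $P_b(z)=1+\sum_{p\ge2}P_{b,p}z^p$ such that $|P_{b,p}|\le A^p$ and
\[
Q_b(z)\,\E P_b(z)=1\qquad\text{for }A|z|\le1/2 .
\]
\end{lemma}

\begin{proof}
We drop the index $b$. We first estimate $\mu_q=\E(U-\theta)^q$ from at most $2q$ marks. Draw $J_1,\dots,J_q$ independently and uniformly from $\{1,\dots,N\}$. To each distinct index $j$ among them, assign a new mark $(T_j,y_j)$. To every other index $j\le N$, assign only a simulated uniform time $T_j$. Read $q$ more values $y'_1,\dots,y'_q$ and put
\[
\hat\mu_q=\prod_{l=1}^qN\,w_{J_l}(T_1,\dots,T_N)\,(y_{J_l}-y'_l).
\]
Then $|\hat\mu_q|\le(NR)^q$. For fixed $J_1,\dots,J_q$, this product has the same law as if all $N$ marks were real, since the missing values do not appear in it. Averaging over the $N^q$ choices of indices gives
\[
\E\hat\mu_q=\E\prod_{l=1}^q\sum_{j=1}^Nw_j(y_j-y'_l)=\E\prod_{l=1}^q(U-y'_l)=\mu_q .
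\]

The Taylor coefficients of $1/Q$ satisfy $a_0=1$ and $a_p=-\sum_{q=2}^pa_{p-q}\mu_q/q!$ for $p\ge1$. Define $\hat a_0=1$ and
\[
\hat a_p=-\sum_{q=2}^p\frac{\hat a_{p-q}\,\hat\mu_{q,p}}{q!},
\]
where $\hat\mu_{q,p}$ is a copy of $\hat\mu_q$ computed from the further marks numbered $2(p-q)+1,\dots,2p$, with a new randomization. By induction, $\hat a_p$ uses only the first $2p$ further marks. Hence the two factors in each summand are independent, and $\E\hat a_p=a_p$. Since $\sum_{q\ge2}1/q!<1$, induction also gives $|\hat a_p|\le(NR)^p$. Note that $\hat a_1=0$.

Take $P(z)=\sum_{p=0}^G2^p\hat a_pz^p$. Its coefficients have the stated bound. By Fubini's theorem $\E P(z)=\sum_pa_pz^p$, and the series converges absolutely for $A|z|\le1/2$. Its product with $Q(z)$ is therefore one.
\end{proof}

The next lemma inverts an approximately Gaussian transform. It is proved in Section~\ref{S8}.

\begin{lemma}\label{L2}
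For $\eps\in(0,1)$ there are $c,C>0$ such that the following holds for all $\rho\ge C$ and $D\in[\eps,1]$. Let $\Lambda$ be holomorphic near the disc $|z|\le2\rho$ and real on the real axis. Assume that $\Lambda(0)=\Lambda'(0)=0$ and that $|\Lambda''-D|\le D/2$ on the disc. Put $\ell=\eps\rho/20$ and
\[
\chi(y)=\frac1{2\pi}\int_{-\rho}^\rho e^{\Lambda(\ii u)-\ii uy}\,du .
\]
Then $\chi>0$ on $[-\ell,\ell]$, and
\[
\sup_{|y|\ge\ell}|\chi(y)|\le Ce^{-c\rho^2},\qquad \Big|\int_{-\ell}^\ell\chi(y)\,dy-1\Big|\le Ce^{-c\rho^2}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{T1}}

Dividing all values by $\sqrt S$, we may assume that $S=1$, so that $BA^2\kappa=1$. Put
\[
c_0=\eps/4000,\qquad \rho=c_0\kappa/A,\qquad \ell=\eps\rho/20 .
\]
Then $\rho^2=c_0^2B\kappa^3$. We may assume that $\rho$ is large, since otherwise the claim is trivial.

The procedure computes the polynomials of Lemma~\ref{L1} and the real function
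\begin{equation}\label{chi}
\chi(y)=\frac1{2\pi}\int_{-\rho}^{\rho}e^{-\ii uy-u^2/2}\prod_{b=1}^BP_b(\ii u)\,du .
\end{equation}
It draws $\zeta$ from the density proportional to $\max(\chi,0)\one_{[-\ell,\ell]}$, with $\zeta=0$ if this function vanishes. It returns $Z=\sum_bU_b+\zeta$. These steps make sense for arbitrary input, whether or not the hypotheses hold.

The error $\xi=\sum_b(U_b-\theta_b)$ is independent of the $P_b$, which are independent of each other. Let $\phi$ be the standard normal density. Lemma~\ref{L1} gives, uniformly in $y$,
\begin{equation}\label{cancel}
\E\chi(y-\xi)=\frac1{2\pi}\int_{-\rho}^\rho e^{-\ii uy-u^2/2}\,du=\phi(y)+O(e^{-\rho^2/2}).
\end{equation}
It remains to show that $\chi$ is nearly a probability density.

For $A|z|\le1/2$ we have $|P_b(z)-1|\le2A^2|z|^2\le1/2$. So $\log P_b$ is holomorphic and bounded by one on this disc, and Cauchy's inequality gives $|(\log P_b)'''|\le384A^3$ for $A|z|\le1/4$. Let $\Lambda(z)=z^2/2+\sum_b\log P_b(z)$. For $|z|\le2\rho$,
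\[
\Big|\Lambda''(z)-1-\sum_bP_b''(0)\Big|\le768BA^3\rho=768c_0\le\eps/4 .
\]
The variables $P_b''(0)$ are independent and bounded by $2A^2$, and $\E P_b''(0)=-\Var U_b$. Let $\mathcal E$ be the event $|\sum_bP''_b(0)+V|\le\eps/4$. By Hoeffding's inequality,
\[
\Pb(\mathcal E^c)\le2\exp(-\eps^2B\kappa^2/128).
\]
On $\mathcal E$, Lemma~\ref{L2} applies with $D=1-V$. Outside $\mathcal E$ we use the bound
\[
\sup_y|\chi(y)|\le\rho\exp(2BA^2\rho^2)=\rho\exp(2c_0^2B\kappa^2).
\]
Since $2c_0^2<\eps^2/256$ and $B\kappa^2\ge\rho^2/c_0^2$, it follows that $\E[\one_{\mathcal E^c}\sup|\chi|]\le Ce^{-c\rho^2}$.

Combine this with \eqref{cancel} and Lemma~\ref{L2}. There is $\delta\le Ce^{-c\rho^2}$ such that $\int_{-\ell}^\ell\chi\le1+\delta$ on $\mathcal E$ and such that the nonnegative function
\[
f(y)=\E\big[\one_{\mathcal E}\,(\chi\one_{[-\ell,\ell]})(y-\xi)\big]
\]
satisfies $f\ge\phi-\delta$ everywhere. The law of $\xi+\zeta$ dominates the measure with density $f/(1+\delta)$. Consequently,
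\[
\tv\big(\Law(\xi+\zeta),\Nor(0,1)\big)\le\int\Big(\phi-\frac f{1+\delta}\Big)_+\le\int_{|y|>\rho}\phi(y)\,dy+\delta+2\rho\delta\le Ce^{-c\rho^2}.
\]
This proves the theorem. \qed

\begin{remark}
Formally, the cumulants of $\zeta$ of order three and higher are the opposites of those of $\xi$. By Cram\'er's decomposition theorem, no independent correction makes a bounded non-degenerate $\xi$ exactly Gaussian. Theorem~\ref{T1} shows that this obstruction is exponentially small, even when the law of $\xi$ is unknown.
\end{remark}

\section{Poisson sampling scheme}\label{S4}

All our synchronizers are analyzed in the same way. Given $\F$, list in random order the ticks of $X_i$ in an interval $I$. They can be realized as the initial segment of an infinite i.i.d.\ sequence, whose times have density proportional to $\lambda_i$ on $I$. The length of the segment is an independent Poisson variable with mean at least $n|I|$. We study the procedure run on the infinite sequence. The actual synchronizer returns the same value unless it runs out of ticks, in which case it returns zero. Outputs for different pairs $(i,k)$ are independent given $\F$, so their errors add up. Since $\Delta\le1$, we may always assume that $L$ is large.

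\subsection{Arbitrary processes and unknown intensities}

\begin{description}
\item[Assumption \textsf{S}$(\alpha,H)$] Let $\alpha>0$ and $q=\lceil\alpha\rceil$. The paths of each $\lambda_i$ are $q-1$ times differentiable, the derivatives of orders $1,\dots,q-1$ are bounded by $H$, and $|\lambda_{i,t}^{(q-1)}-\lambda_{i,s}^{(q-1)}|\le H|t-s|^{\alpha-q+1}$.
\end{description}
The intensities may be random, may differ between coordinates and may depend on $X$. Homogeneous sampling is the case \textsf{S}$(1,0)$.

\begin{theorem}\label{T2}
There are $c,C>0$, depending only on $\alpha$, with the following property. Let $\omega>0$ and $\nu\ge C\omega/\sqrt n$. There is a local synchronizer, depending only on $\alpha,n,m,\omega,\nu$, such that for every c\`adl\`ag process $X$ and all intensities satisfying \textsf{S}$(\alpha,H)$,
\[
\Delta\le\Pb\Big(\max_{i,k}\osc(X_i,C_k)>\omega\Big)+Cmd\,e^{-cn/m}+C(H+H^{\lceil\alpha\rceil})\frac{\sqrt{nd}}{m^{\alpha}} .
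\]
\end{theorem}

\begin{proof}
Condition on $\F$ and assume that all oscillations are at most $\omega$. Fix $(i,k)$ and rescale the cell to $[0,1]$. Let $x$ be the path on it and $f$ the density of a sampling time.

We first compensate for $f$. Let $\mathcal K$ be the kernel of the orthogonal projection of $L^2[0,1]$ onto the polynomials of degree less than $q$. It is bounded by a constant depending on $q$. Let $f^*$ be the projection of $f$. Since $\lambda_i\ge1$, Taylor's formula gives
\[
\|f-f^*\|_\infty\le CHm^{-\alpha},\qquad \|1-f^*\|_\infty\le CHm^{-\min(\alpha,1)} .
\]
Set aside one tick and condition on its value $x_*$. From each subsequent group of $q$ ticks, with times $T,T'_1,\dots,T'_{q-1}$, form
\[
y=x_*+(x_T-x_*)\sum_{j=0}^{q-1}\ \prod_{l=1}^j\big(1-\mathcal K(T,T'_l)\big).
\]
For $q=1$ this is just $x_T$. These values are i.i.d.\ and lie in an interval of length $R=C_1\omega$, where $C_1$ depends only on $q$. We have $\E\mathcal K(t,T'_l)=f^*(t)$, and in particular $f^*$ is bounded by $\|\mathcal K\|_\infty$. Moreover,
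\[
f\sum_{j<q}(1-f^*)^j-1=(f-f^*)\sum_{j<q}(1-f^*)^j-(1-f^*)^q .
\]
It follows that
\begin{equation}\label{bias}
|\E y-\bar X_{ik}|\le C(H+H^q)\,\omega\,m^{-\alpha}.
\end{equation}

Use this sequence to feed $B=\lfloor L/(8q)\rfloor$ sources. Apply Theorem~\ref{T1} with $N=1$, $\eps=1/2$ and $S=BR^2/2$. Here $V\le BR^2/4$ and $\kappa=1/8$. Hence the law of $Z/B$ is within $Ce^{-cL}$ of $\Nor(\E y,R^2/(2B))$. This variance is at most $m\nu^2$ if the constant in the hypothesis is large enough. We obtain $\hat Y_{ik}$ by adding Gaussian noise to bring it up to $m\nu^2$.

The number of ticks read is $1+q(B+2\sum_bG_b)$, with mean at most $1+3L/8$. By Chernoff's bound it exceeds $L/2$ with probability at most $Ce^{-cL}$. The cell contains fewer than $L/2$ ticks with probability at most $e^{-L/8}$.

Summing over the cells gives the second term of the bound. The third term follows from \eqref{bias} and from
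\begin{equation}\label{shift}
\tv\big(\Nor(a,sI),\Nor(a',sI)\big)\le|a-a'|/\sqrt s,
\end{equation}
applied in dimension $md$ with $s=m\nu^2\ge m\omega^2/n$.
\end{proof}

\subsection{It\^o processes and the critical noise level}

\begin{description}
\item[Assumption \textsf{I}$(\sigma,\bar\beta)$] For each $i$ we have $X_{i,t}=X_{i,0}+\int_0^t\beta_{i,s}\,ds+M_{i,t}$. The drift $\beta_i$ is progressively measurable with $|\beta_i|\le\bar\beta$, and $M_i$ is a continuous local martingale with $d\langle M_i\rangle_t\le\sigma^2dt$.
\end{description}
Under this assumption, the exponential martingale inequality gives, for every interval $I$ and every $u>0$,
\begin{equation}\label{expo}
\Pb\big(\osc(X_i,I)>\bar\beta|I|+\sigma u\sqrt{|I|}\big)\le2e^{-u^2/8}.
\end{equation}
Taking $u=\sqrt L$ and $\omega=(\bar\beta+\sigma\sqrt n)/m$ in Theorem~\ref{T2}, we obtain the first result announced in the Introduction.

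\begin{corollary}\label{C1}
Let the sampling be homogeneous. For absolute constants $c,C$ and for $\nu=C(\sigma+\bar\beta n^{-1/2})/m$, one local synchronizer satisfies
\[
\Delta\le Cmd\,e^{-cn/m}
\]
for all $X$ obeying \textsf{I}$(\sigma,\bar\beta)$. In particular, $\Delta\le C(nd)^{-p}$ whenever $p>0$ and $n/m\ge c^{-1}(p+1)\log(nd)$.
\end{corollary}

To reach the smallest noise level, we divide each cell into $B$ equal \emph{blocks} of length $h$. From now on,
\begin{equation}\label{blocks}
B=\lceil L^{16/17}\rceil,\qquad h=\frac1{mB},\qquad K=nh=\frac LB .
\end{equation}
Then $L^{1/17}/2\le K\le L^{1/17}$ and $K^{16}\le B\le CK^{16}$. On average, a block contains at least $K$ ticks of each coordinate.

\begin{theorem}\label{T3}
Let the sampling be homogeneous, let $\eps\in(0,1]$ and assume that
\[
\nu^2\ge(1+\eps)\frac{\sigma^2}{2n^2}.
\]
There is a local synchronizer, depending only on $n,m,\sigma,\eps,\nu$, such that for all $X$ obeying \textsf{I}$(\sigma,\bar\beta)$,
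\[
\Delta\le Cmd\exp\big(-c(n/m)^{1/17}\big).
\]
The constants depend only on $\eps$ and $\bar\beta/\sigma$.
\end{theorem}

The proof uses the \emph{circular trapezoidal weights}. Identify the ends of $[0,1]$, so that $T_1,\dots,T_N$ cut the circle into $N$ arcs. Let $w_j$ be half the total length of the two arcs adjacent to $T_j$. These weights satisfy \eqref{weights}, by rotation invariance and exchangeability. Closing the interval creates a jump in the path, which we remove with a few pilot ticks. The resulting variance is computed in the next lemma, proved in Section~\ref{S8}.

\begin{lemma}\label{L3}
Let $x$ be a real process on $[0,1]$ obeying \textsf{I}$(1,\beta_0)$ for a filtration $(\mathcal G_t)$. Let $N,r\ge2$, and let $T_1,\dots,T_N,T'_1,\dots,T'_r$ be i.i.d.\ uniform and independent of $\mathcal G_1$. Put
\begin{equation}\label{detrend}
y(t)=x_t-\big(x_{\max T'_l}-x_{\min T'_l}\big)\big(t-\tfrac12\big).
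\end{equation}
Then the circular trapezoidal weights satisfy
\[
\E\Big[\Big(\sum_{j=1}^Nw_jy(T_j)-\int_0^1x_t\,dt\Big)^2\Bigm|\mathcal G_0\Big]\le\frac{(1+\beta_0)^2(1+2r^{-1/2})^2}{2N^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $(i,k)$ and put $\gamma=\eps/100$, $N=\lceil(1-4\gamma)K\rceil$ and $r=\lfloor\gamma K\rfloor$. On the $b$th block $(t_{b-1},t_b]$ of the cell, let
\[
x_t=\frac{X_{i,t_{b-1}+ht}}{\sigma\sqrt h},\qquad 0\le t\le1 .
\]
This process obeys \textsf{I}$(1,\beta_0)$ with $\beta_0=\bar\beta\sqrt h/\sigma\le\bar\beta/(\sigma\sqrt B)$. The first $r$ ticks of the block serve as pilots in \eqref{detrend}. The following ones give the marks $(T,y(T))$ of source $b$. Given $\F$ and the pilots, we are in the setup of Section~\ref{S3}, with $\theta_b=\int_0^1x_t\,dt$. We run the procedure of Theorem~\ref{T1} with $\eps/4$ in place of $\eps$ and with
\[
R=2\sqrt K,\qquad S=(1+\eps)\frac B{2K^2},
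\]
and we return $\hat Y_{ik}=\sigma\sqrt h\,Z/B$. If $Z$ has the law $\Nor(\sum_b\theta_b,S)$, then $\hat Y_{ik}$ has mean $\bar X_{ik}$ and variance $(1+\eps)\sigma^2m/(2n^2)$, as required. Three conditions must be checked.

\emph{Enough ticks.} A block needs $r+N+2G_b$ ticks. This is at most $(1-\gamma)K$ if $2G_b\le\gamma K$ and $K$ is large. A block contains fewer than $(1-\gamma)K$ ticks with probability at most $e^{-\gamma^2K/2}$. So a shortage occurs in the cell with probability at most $CBe^{-cK}$.

\emph{The range.} By \eqref{expo} with $u=\sqrt K/2$, all $B$ rescaled paths have oscillation at most $\sqrt K$, outside an event of probability $2Be^{-K/32}$. Each function $y$ then takes its values in an interval of length $R$.

\emph{The variance.} Let $v_b$ be the variance of $U_b$ given $\F$ and the pilots. Let $\mathcal H_b$ be generated by $\F_{t_b}$ and the pilot times of the first $b$ blocks. Then $v_b$ is $\mathcal H_b$-measurable. For large $K$, Lemma~\ref{L3} gives
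\[
\E[v_b\mid\mathcal H_{b-1}]\le\frac{1+\eps/4}{2K^2}.
\]
The Azuma--Hoeffding inequality then yields
\[
\Pb\Big(\sum_b\min(v_b,4K)>\Big(1+\frac\eps2\Big)\frac B{2K^2}\Big)\le\exp\Big(-\frac{\eps^2B}{512K^6}\Big).
\]
When the range condition holds, $v_b\le R^2=4K$ for all $b$. Outside the two exceptional events we therefore have $V\le(1-\eps/4)S$.

Finally $A\le4K^{3/2}$, so that $1/(32K^5)\le\kappa\le1$ and $B\kappa^3\ge cK$. By Theorem~\ref{T1} and the convexity of total variation, the expected error in one cell is at most $CBe^{-cK}$. Since $B\le CK^{16}$, summation over the $md$ cells completes the proof.
\end{proof}

At the critical level, the constant $\tau$ of Proposition~\ref{prop1} is of order $\sigma m/n$. Here is one consequence of that proposition.

\begin{corollary}\label{C2}
Let $X$ be a Brownian motion with covariance matrix $\Sigma$ and constant drift, obeying \textsf{I}$(\sigma,\bar\beta)$, and let $m\ge4$ be even. Compute $\hat r_k=\sqrt3(\hat Y_{2k}-\hat Y_{2k-1})$ from the synchronizer of Corollary~\ref{C1} or of Theorem~\ref{T3}, and let $\bar r$ be the mean of these vectors. Then the law of
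\[
\frac m2\sum_{k\le m/2}(\hat r_k-\bar r)(\hat r_k-\bar r)^{\top}
\]
is within $\Delta$, in total variation, of the Wishart law with $m/2-1$ degrees of freedom and scale matrix $\Sigma+\tau^2I_d$.
\end{corollary}

Adding $\tau^2I_d$ preserves zero covariances, sphericity, eigenvectors and eigenvalue gaps. Thus the exact tests of independence and of sphericity keep their level up to $\Delta$. Likewise, if $\Sigma$ is a multiple of $I_d$, $d/m$ has a positive finite limit and $\Delta\to0$, the largest eigenvalue has the Tracy--Widom limit of \cite{Jo01}.

\begin{remark}
The synchronizers are local, so each coordinate may have its own $n$, $\sigma$ and $\nu$. Only the resolution $m$ has to be common.
\end{remark}

\section{Synchronization for a model with microstructure noise}\label{S5}

We now assume that a tick reports $X_{i,t}+e_{i,t}$ instead of $X_{i,t}$.
\begin{description}
\item[Assumption \textsf{N}$(\eta,\Gamma)$] Given $\F$ and the sampling times, the errors are independent. The law of $e_{i,t}$ is a measurable function of $i$, $t$ and the latent variables. It has mean zero and variance at most $\eta^2$, and the expectation of $\exp(|e_{i,t}|/\eta)$ under it is at most $\Gamma$.
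\end{description}
This law is unknown and may vary with time and with the prices. The process enters only through
\[
O_i=\sum_I\osc(X_i,I)^2,
\]
where $I$ runs over the $mB$ blocks defined by \eqref{blocks}.

\begin{theorem}\label{T4}
Let $\eps\in(0,1]$ and $\nu^2\ge(1+\eps)\eta^2/n$. There is a local synchronizer, depending only on $n,m,\eta,\eps,\nu$, with the following property. Under \textsf{N}$(\eta,\Gamma)$ and \textsf{S}$(\alpha,H)$ with $\alpha\le1$, for every c\`adl\`ag process $X$,
\[
\Delta\le\Pb\Big(\max_iO_i>K^2\eta^2\Big)+Cmd\,e^{-cK}+H\,\frac{\sqrt d\,L^{1/6}}{n^\alpha}.
\]
The constants depend only on $\eps$ and $\Gamma$.
\end{theorem}

The proof is given in Section~\ref{S7}. To read the bound, fix $\eta$ and take for $L$ a large multiple of $\log^{17}(nd)$.

Every semimartingale is the sum of a locally square-integrable martingale and a process of finite variation. By Doob's inequality, $O_i$ is then bounded in probability. Hence, for fixed $d$, we have $\Delta\to0$ for \emph{every} semimartingale and all H\"older intensities, of any positive exponent.

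Under \textsf{I}$(\sigma,\bar\beta)$, the sum $O_i$ is the average of the variables $\osc(X_i,I)^2/h$. By \eqref{expo} and Jensen's inequality it has exponential tails. The dimension may then grow like $n^{2\alpha}$ up to logarithms. Under homogeneous sampling it may grow like $\exp(o(n^{1/17}))$.

The level $\eta^2/n$ is the one found in \cite{BHMR14,Re11} for Gaussian models on regular grids.

\section{Optimality of the synchronization}\label{S6}

The model \eqref{target} has added noise, a resolution smaller than $n$, and averages in place of point values. All three features are forced. The following statements hold for arbitrary synchronizers, which may use all coordinates jointly and may know the law of $X$.

\begin{theorem}\label{T5}
Let $X=\sigma W$, where $W$ is a standard Brownian motion in $\R^d$, and let $\lambda_i\equiv1$. Fix $\sigma,\eta,\nu_0>0$ and $\eps\in(0,1)$. Let $n,m,d,\nu$ vary with $2\le m\le n$.
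\begin{itemize}
\item[(a)] Put $\nu_*^2=\sigma^2/(2n^2)$ if the ticks are exact, and $\nu_*^2=\eta^2/n$ if they carry i.i.d.\ $\Nor(0,\eta^2)$ errors. If $m\to\infty$ and $\nu^2\le(1-\eps)\nu_*^2$, then $\Delta\to1$.
\item[(b)] There is $c>0$, depending only on $\nu_0$, such that $\Delta\to1$ whenever $md\to\infty$, $\nu\le\nu_0\sigma/m$ and $n/m\le c\log(md)$.
\item[(c)] Replace $\bar X_{ik}$ by $X_{i,k/m}$ in \eqref{target}. If $md\to\infty$ and $m\nu^2=o(\sqrt{md}/n)$, then $\Delta\to1$.
\end{itemize}
\end{theorem}

By (a), the constants in Theorems~\ref{T3} and \ref{T4} are exact. By (b), the resolution in Corollary~\ref{C1} has the optimal order. By (c), point values with $\nu=O(1/m)$ cannot be produced once $m^3d/n^2\to\infty$. They therefore cost a power of $d$, whereas averages cost a logarithm.

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T4}]
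Condition on $\F$ and assume that $\max_iO_i\le K^2\eta^2$. Fix $(i,k)$ and take $\gamma$ and $N$ as in the proof of Theorem~\ref{T3}. The values of source $b$ are the noisy prices in the $b$th block. We run the procedure of Theorem~\ref{T1} with $\eps/4$ in place of $\eps$ and with
\[
w_j=1/N,\qquad R=3K\eta,\qquad S=(1+\eps)B\eta^2/K,
\]
and we return $Z/B$. The intended variance is $S/B^2=(1+\eps)\eta^2m/n$. As before, outside an event of probability $CBe^{-cK}$, there is no shortage and at most $K$ ticks are read in each block.

For the analysis, replace each error $e$ by $e\one_{\{|e|\le K\eta\}}$. This changes one of the first $K$ values of some block with probability at most $L\Gamma e^{-K}$. Let $o_b\le K\eta$ be the oscillation of $X_i$ on block $b$. The modified values lie in an interval of length $R$, and their standard deviation is at most $\eta+o_b$. For large $K$, Minkowski's inequality gives
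\[
V\le\frac1N\sum_b(\eta+o_b)^2\le\frac{B\eta^2}N\Big(1+\frac K{\sqrt B}\Big)^2\le\Big(1-\frac\eps4\Big)S .
\]
Also $A\le6K^2\eta$, so that $1/(36K^5)\le\kappa\le1$. By Theorem~\ref{T1}, the law of the output is within $Ce^{-cK}$ of $\Nor(B^{-1}\sum_b\theta_b,\,S/B^2)$.

It remains to compare $B^{-1}\sum_b\theta_b$ with $\bar X_{ik}$. By the Cauchy--Schwarz inequality, truncation moves each $\theta_b$ by at most $\eta\sqrt\Gamma e^{-K/2}$. Through \eqref{shift}, this contributes at most $Cmd\,e^{-cK}$ to $\Delta$.

On a block rescaled to $[0,1]$, the density of a sampling time differs from one by at most $Hh^\alpha$. This moves $\theta_b$ by at most $Hh^\alpha o_b$. The squares of the resulting biases of the cells, summed over all $(i,k)$, are at most
\[
\frac{H^2h^{2\alpha}}B\sum_iO_i\le\frac{dH^2h^{2\alpha}K^2\eta^2}{B}.
\]
Since $S/B^2\ge\eta^2/(BK)$, their contribution through \eqref{shift} is at most $H\sqrt d\,K^{3/2}h^\alpha$. Finally $h=K/n$ and $K^{3/2+\alpha}\le L^{1/6}$.
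\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
In each case we find a statistic of the path and the output that behaves differently for $Y$ and for $\hat Y$ with probability tending to one. By \eqref{transfer}, this gives $\Delta\to1$. Below, $Z$ is a standard normal variable.

\medskip
(a) We use the first coordinate only. Group the cells into $J\to\infty$ disjoint intervals of length $\ell=\lceil mn^{-1/4}\rceil/m$. Then $\ell\to0$ and $n\ell^2\to\infty$. Condition on the data, on the randomization, and on the values of $X_1$ at the ends of these intervals. The output is now fixed, and the averages of $X_1$ over the intervals are independent Gaussian variables. Their conditional variances $v_1,\dots,v_J$ are identically distributed. We claim that
\begin{equation}\label{postvar}
\Pb\big(v_1\ge(1-\eps/2)\nu_*^2/\ell\big)\to1 .
\end{equation}

For exact ticks, the path consists of independent Brownian bridges, whose lengths we denote by $D_j$. The integral of such a bridge has variance $\sigma^2D_j^3/12$. The law of large numbers for exponential spacings gives $\sum_jD_j^3=(1+o_P(1))\,6\ell/n^2$. Hence $v_1=(1+o_P(1))\,\sigma^2/(2n^2\ell)$.

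For noisy ticks at times $T_j$, the conditional law of the path on the first interval is Gaussian, with squared Cameron--Martin norm
\[
\|u\|^2=\sigma^{-2}\int_0^\ell u'(t)^2\,dt+\eta^{-2}\sum_{T_j\le\ell}u(T_j)^2,\qquad u(0)=u(\ell)=0 .
\]
Therefore $v_1\ge(\ell^{-1}\int_0^\ell u)^2/\|u\|^2$ for every such $u\neq0$. Take $u(t)=u_0(t/\ell)$, where $u_0$ is smooth, vanishes at $0$ and $1$, and satisfies $(\int u_0)^2\ge(1-\eps/4)\int u_0^2>0$. Since $n\ell^2\to\infty$, we have $\|u\|^2=(1+o_P(1))\,n\ell\eta^{-2}\int u_0^2$. This proves \eqref{postvar}.

Let $F$ be the fraction of intervals on which the average of the output is within $\nu_*/\sqrt\ell$ of the average of $X_1$. For $Y$, the differences are i.i.d.\ with law $\Nor(0,\nu^2/\ell)$. Hence
\[
F\ge\Pb\big(|Z|\le(1-\eps)^{-1/2}\big)-o_P(1).
\]
Among intervals of a given length, a Gaussian law gives the most mass to the one centered at its mean. For $\hat Y$, conditional independence and \eqref{postvar} therefore give
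\[
F\le\Pb\big(|Z|\le(1-\eps/2)^{-1/2}\big)+o_P(1).
\]
The second constant is strictly smaller than the first.

\medskip
(b) Let $J=md$ and let $a_{ik}$ be the mean of the values of $X_i$ at the two ends of $C_k$. The variables
\[
\vartheta_{ik}=\sqrt{12m}\,(\bar X_{ik}-a_{ik})/\sigma
\]
are i.i.d.\ standard normal. Define $\vartheta'_{ik}$ in the same way, with the output in place of $\bar X_{ik}$. Put
\[
p_0=e^{-L},\qquad t^2=2(1+12\nu_0^2)(L+\log40),\qquad p_1=\Pb(|Z|>2t).
\]
We have $p_0p_1\ge e^{-CL}$, where $C$ depends only on $\nu_0$. So $Jp_0p_1\to\infty$ if $c$ is small enough. Consider the counts
\[
N_1=\#\{(i,k):|\vartheta'_{ik}|>t\},\qquad N_2=\#\{(i,k):|\vartheta'_{ik}|\le t,\ |\vartheta_{ik}|>2t\}
\]
and the event $\mathcal A=\{N_1\le Jp_0/10,\ N_2\le Jp_0p_1/10\}$.

For $Y$, the differences $\vartheta'_{ik}-\vartheta_{ik}$ are i.i.d.\ centered Gaussian variables, independent of $X$, with variance at most $12\nu_0^2$. By the choice of $t$, the counts are binomial with means at most $Jp_0/20$ and $Jp_0p_1/20$. Chebyshev's inequality gives $\Pb(\mathcal A)\to1$.

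For $\hat Y$, call $(i,k)$ empty if $X_i$ has no tick in $C_k$. With probability tending to one, at least $Jp_0/2$ pairs are empty. Condition on the data, the randomization and all values $X_{i,k/m}$. This fixes the $\vartheta'_{ik}$, while the $\vartheta_{ik}$ of the empty pairs remain i.i.d.\ standard normal. If $N_1\le Jp_0/10$, at least $2Jp_0/5$ empty pairs have $|\vartheta'_{ik}|\le t$. Each of them contributes to $N_2$ independently with probability $p_1$. Hence $\Pb(\mathcal A)\to0$.

\medskip
(c) Let $J=(m-1)d$ and $\ell=J^{-1/2}/n$. For $J\ge4$, the windows $(k/m-\ell,k/m+\ell)$, $1\le k<m$, are disjoint. Let $a_{ik}$ be the mean of the values of $X_i$ at the ends of the $k$th window. The variables $\vartheta_{ik}=X_{i,k/m}-a_{ik}$ are i.i.d.\ with law $\Nor(0,\sigma^2\ell/2)$. Let $\vartheta'_{ik}$ be the output minus $a_{ik}$, and put
\[
F=J^{-1/2}\sum_{i\le d}\sum_{k<m}\sgn(\vartheta_{ik})\sgn(\vartheta'_{ik}).
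\]

For $\hat Y$, the expected number of pairs $(i,k)$ whose window contains a tick of $X_i$ is at most $2n\ell J=2\sqrt J$. For the other pairs, the signs of the $\vartheta_{ik}$ are independent and symmetric given the data, the randomization and the values of $X$ at the ends of the windows. Hence $F=O_P(1)$.

For $Y$, the summands are i.i.d.\ with mean $\frac2\pi\arcsin\varrho\ge\frac2\pi\varrho$, where
\[
\varrho=\Big(\frac{\sigma^2\ell}{\sigma^2\ell+2m\nu^2}\Big)^{1/2}
\]
is the correlation of $\vartheta_{ik}$ and $\vartheta'_{ik}$. The hypothesis says that $m\nu^2=o(\ell J)$, so $J\varrho^2\to\infty$. Hence $F\to\infty$ in probability.
\end{proof}

\section{Technical results on Fourier inversion and random quadrature}\label{S8}

\begin{proof}[Proof of Lemma~\ref{L2}]
By symmetry it suffices to consider $y\ge0$. Put $\Phi(z)=\Lambda(z)-zy$. For $z$ and $a$ in the disc, Taylor's formula gives
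\begin{equation}\label{taylor}
\Big|\Phi(z)-\Phi(a)-\Phi'(a)(z-a)-\frac D2(z-a)^2\Big|\le\frac D4|z-a|^2 .
\end{equation}
For real $a$ with $|a|\le\rho/10$, let $\mathcal C_a$ be the polygonal path through $-\ii\rho$, $a-\ii\rho$, $a+\ii\rho$ and $\ii\rho$. By Cauchy's theorem, $\chi(y)=(2\pi\ii)^{-1}\int_{\mathcal C_a}e^{\Phi(z)}dz$.

Let $y\le\ell$. Since $\Lambda''\ge D/2$ on the real axis, there is $a\in[0,2\ell/D]\subset[0,\rho/10]$ with $\Phi'(a)=0$. On the horizontal parts of $\mathcal C_a$, inequality \eqref{taylor} gives
\[
\re\big(\Phi(z)-\Phi(a)\big)\le D(3a^2-\rho^2)/4\le-D\rho^2/5 .
\]
On the vertical part it gives
\[
\big|e^{\Phi(a+\ii u)-\Phi(a)}-e^{-Du^2/2}\big|\le e^{-Du^2/4}-e^{-Du^2/2}.
\]
As $\chi(y)$ and $\Phi(a)$ are real,
\[
2\pi e^{-\Phi(a)}\chi(y)\ge\int_{-\rho}^\rho\big(2e^{-Du^2/2}-e^{-Du^2/4}\big)\,du-\rho e^{-D\rho^2/5}.
\]
When $\rho\to\infty$, the right-hand side tends to $(2-\sqrt2)\sqrt{2\pi/D}$, uniformly in $D\in[\eps,1]$. This proves positivity.

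Now let $y\ge\ell$ and use the path $\mathcal C_{\ell/2}$. By \eqref{taylor} at the origin,
\[
\re\Phi(x+\ii u)\le D(3x^2-u^2)/4-xy .
\]
This is at most $-5\ell^2/16$ on the vertical part and at most $-\eps\rho^2/5$ on the horizontal parts. The bound on $|\chi(y)|$ follows.

Finally,
\[
\int_{-\ell}^\ell\chi(y)\,dy=\frac1{2\pi\ii}\int_{\mathcal C_{\ell/2}}e^{\Lambda(z)}\,\frac{e^{z\ell}-e^{-z\ell}}z\,dz .
\]
On this path $|z|\ge\ell/2$. By the preceding estimate, the term containing $e^{-z\ell}$ contributes $O(e^{-c\rho^2})$. In the term containing $e^{z\ell}$, move the path to $\mathcal C_{-\ell/2}$, where the symmetric estimate holds. In doing so we cross a simple pole at the origin, with residue one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
Since $\int_0^1y=\int_0^1x$ and $\sum_jw_j=1$, the error of the rule equals $\int_0^1\psi\,dy$, where
\[
\psi(t)=\sum_jw_j\one_{\{t\le T_j\}}-(1-t).
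\]
Let $T_{(1)}<\dots<T_{(N)}$ be the ordered times and put $\delta=(T_{(1)}+T_{(N)}-1)/2$. For $T_{(j)}<t\le T_{(j+1)}$, the sum of the weights telescopes and
\[
\psi(t)=t-\frac{T_{(j)}+T_{(j+1)}}2+\delta .
\]
Moreover, $\psi(t)=t$ for $t\le T_{(1)}$ and $\psi(t)=t-1$ for $t>T_{(N)}$. Thus $\psi=\psi_0+\delta$, where $\psi_0(t)$ is the signed distance from $t$ to the midpoint of the circular arc that contains it. In particular $\int_0^1\psi_0=0$.

Let $E=[0,1]\setminus(\min T'_l,\max T'_l]$. By \eqref{detrend}, the error equals
\[
\int_0^1(\psi_0+\delta\one_E)\,dx .
\]
The integrand is independent of $\mathcal G_1$. For a deterministic $\varphi$, It\^o's isometry and the bound on the drift give
\[
\E\Big[\Big(\int_0^1\varphi\,dx\Big)^2\Bigm|\mathcal G_0\Big]\le(1+\beta_0)^2\int_0^1\varphi(t)^2\,dt .
\]

The $N$ arc lengths $D_j$ have the law ${\rm Beta}(1,N-1)$. Therefore
\[
\E\int_0^1\psi_0^2=\frac1{12}\sum_j\E D_j^3=\frac1{2(N+1)(N+2)}\le\frac1{2N^2}.
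\]
Next, $4\delta^2\le T_{(1)}^2+(1-T_{(N)})^2$, so that $\E\delta^2\le N^{-2}$. The set $E$ is independent of $\delta$ and has mean length $2/(r+1)$. By Minkowski's inequality,
\[
\Big(\E\int_0^1(\psi_0+\delta\one_E)^2\Big)^{1/2}\le\frac1{\sqrt2\,N}+\frac{\sqrt2}{N\sqrt r}=\frac{1+2r^{-1/2}}{\sqrt2\,N},
\]
which proves the lemma.
\end{proof}

\end{document}
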